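\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Counting unimodular matrices in an arbitrary norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $\|\cdot\|$ be any norm on the space of real $2\times 2$ matrices. It is proved that the number of $\gamma \in SL_2(\Z)$ with $\|\gamma\| \leq Y$ equals $cY^2 + O(Y^{16/11+\eps})$. No smoothness, curvature or symmetry under rotations is assumed. The result extends, with uniformity, to integral matrices of any given positive determinant.
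\end{abstract}

\maketitle

\section{Introduction}

Given a norm $\|\cdot\|$ on $M_2(\R)$ and a positive integer $r$, it is a classical problem to evaluate
\[
  \mathcal{N}_r(Y) := \#\{\gamma \in M_2(\Z) : \det \gamma = r,\ \|\gamma\| \leq Y\}
\]
with a good error term. For $r=1$ and the Euclidean norm $|\cdot|$ this is the hyperbolic circle problem, and Selberg proved
\begin{equation}\label{selberg}
  \mathcal{N}_1(Y) = 6Y^2 + O(Y^{4/3}),
\end{equation}
see \cite[Corollary 15.12]{IK}. His argument, like its generalization by Duke, Rudnick and Sarnak \cite{DRS}, depends on the invariance of the norm under rotations.

For a general norm much less is known. A power saving was obtained by Maucourant \cite{Ma}. The best bound we are aware of comes from the theorem of Gorodnik and Nevo \cite{GN} on well-rounded sets, which for $SL_2(\Z)$ gives the error term $O(Y^{7/4+\eps})$. Under curvature hypotheses, Weil's bound for Kloosterman sums can be combined with van der Corput's method \cite{By, Us}, and this leads to the exponent $5/3$. For the maximum norm, Ganguly and Guria \cite{GG} reached $3/2$ by means of the Kuznetsov formula. Afterwards it was found that an elementary argument, special to the cube, gives the exponent $1$ in that case \cite{CM, DHP}.

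The exponent $3/2$ is a natural threshold. Up to a relative error $1/T$, the boundary of a norm ball consists of about $T$ flat pieces. If the spectral gap is applied to each of them separately, one arrives at the error $Y^2/T + YT$, which is at least $Y^{3/2}$. Moreover, the boundary may contain a piece of the hyperplane $\operatorname{tr}\gamma = Y$. There the threshold corresponds to the exponent $3/4$ in the prime geodesic theorem, which was first lowered by Iwaniec \cite{Iw}.

We shall go below this threshold for all norms at once. Let $\theta = 7/64$ be the Kim--Sarnak exponent \cite{KS}, and put
\begin{equation}\label{defF}
  F(x) := \left\| \begin{pmatrix} 1 & x_2 \\ x_1 & x_1x_2\end{pmatrix}\right\| \quad (x \in \R^2), \qquad \mathfrak{S}_r := \frac{1}{\zeta(2)}\sum_{d \mid r} \frac{1}{d}.
\end{equation}

\begin{theorem} Let $\|\cdot\|$ be any norm on $M_2(\R)$, and let $1 \leq r \leq Y^2$. Then
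\[
  \mathcal{N}_r(Y) = \mathfrak{S}_r Y^2 \int_{\R^2} \frac{dx}{F(x)^2} + O\left(Y^{\eps}\bigl(r^{\theta}Y^{16/11} + r\bigr)\right).
\]
The implied constant depends only on $\eps$ and on a number $\kappa$ such that $\kappa^{-1}|\cdot| \leq \|\cdot\| \leq \kappa|\cdot|$.
\end{theorem}

This covers all ellipsoids and all centrally symmetric polytopes, rational or not, and the body is allowed to vary with $Y$. As an example we record

\begin{cor} For $p \geq 1$, the number of integral solutions of $ad-bc=1$ with $|a|^p+|b|^p+|c|^p+|d|^p \leq Y^p$ is
\[
  \frac{24\,\Gamma(1/p)^4}{\pi^2p^2\,\Gamma(2/p)^2}\,Y^2 + O_{\eps}(Y^{16/11+\eps}).
\]
\end{cor}

We have $16/11 = 1.4545\ldots$, so for the Euclidean norm Theorem 1 remains weaker than \eqref{selberg}. We do not know whether Selberg's exponent is admissible for every norm.

Here is an outline of the proof. We cut the characteristic function of the ball into wave packets, as in the second dyadic decomposition of harmonic analysis \cite{SSS}. Convexity replaces smoothness in this step. The packets of thickness $1/T$ are extended to determinants of size up to $H = Y^2/T$ rather than $Y^2$, which is a form of conductor lowering, cf.\ \cite{Mu}. All of them are then put into a single theta function, and the count becomes an integral of this function over a closed horocycle of length $H$.

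The parts of the horocycle that lie high in the cusp are the major arcs. They see the faces of the ball with a rational normal vector of small height, and they are treated by Poisson summation and Weil's bound. On the minor arcs we use the $L^2$-norm of the theta function, and this is where we obtain cancellation between different packets. A similar division of labour between a summation formula and a second moment occurs in the work of Blomer and Holowinsky \cite{BH2}. Bounding the norm of a theta function by a count of pairs of matrices with equal determinant is a technique of Khayutin, Nelson and Steiner \cite{KNS}. Our main estimate is such a count, Lemma 4, which holds for completely arbitrary normal directions. It rests on the fact that two packets can correlate strongly only through a rational Lagrangian subspace of small height in a split space of dimension $8$. Isotropic subspaces play a related role in \cite{EMM}.

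Sections 2 and 3 provide the analytic tools, and Section 4 contains the counting arguments. The major and minor arcs are estimated in Sections 5 and 6. In Section 7 we decompose the ball and deduce Theorem 1. The letters $\eps$ and $A$ denote arbitrarily small and arbitrarily large constants, not necessarily the same at each occurrence, and $e(x) = e^{2\pi i x}$.

\section{Theta functions and wave packets}

Let $G = SL_2(\R)$, $\Gamma = SL_2(\Z)$, $V = M_2(\R)$ and $\Lambda = M_2(\Z)$. We write $q = \det$ and $B(v,v') = q(v+v')-q(v)-q(v')$, so that $\Lambda$ is an even unimodular lattice of signature $(2,2)$. Put
\[
  n(x) = \begin{pmatrix}1&x\\0&1\end{pmatrix}, \quad a(y) = \begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}, \quad w = \begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The Weil representation of $G$ on Schwartz functions on $V$ is given by
\[
  \omega(n(x))\Phi(v) = e(xq(v))\Phi(v), \quad \omega(a(y))\Phi(v) = y\Phi(\sqrt{y}\,v), \quad \omega(w)\Phi(v) = \int_V \Phi(v')e(B(v,v'))dv'.
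\]
By Poisson summation, $\Theta_{\Phi}(g) := \sum_{\m\in\Lambda}\omega(g)\Phi(\m)$ is a function on $\Gamma\backslash G$. Clearly
\begin{equation}\label{horo}
  \sum_{\m \in \Lambda,\ q(\m) = r}\Phi\Bigl(\frac{\m}{\sqrt{H}}\Bigr) = H\int_0^1\Theta_{\Phi}\bigl(n(x)a(1/H)\bigr)e(-rx)dx.
\end{equation}
Almost every element of $G$ has the form $g = \pm n(x)a(\eta)wn(u)$. In these coordinates the Haar measure is $\eta^{-2}dx\,d\eta\,du$, the height $y(g) := \Im(gi)$ equals $\eta/(1+u^2)$, and
\begin{equation}\label{bruhat}
  \Theta_{\Phi}(g) = \eta\sum_{\m\in\Lambda}e(xq(\m))\Phi^u(\sqrt{\eta}\,\m), \qquad \Phi^u := \omega(wn(u))\Phi.
\end{equation}

By a \emph{frame} we mean a basis $E = (E_1,\ldots,E_4)$ of $V$ with $|E_i| \ll 1$, in whose coordinates $q(v) = v_1v_4-v_2v_3$. These coordinates preserve Lebesgue measure, and $|v| \asymp \max|v_i|$. We fix parameters
\begin{equation}\label{param}
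  N \geq 1, \qquad 1 \leq \Delta \ll N, \qquad T := N^2, \qquad R := T/\Delta,
\end{equation}
and attach to $E$ the norm
\[
  |v|_E := \max\bigl(|v_1|/N,\ |v_2|,\ |v_3|,\ |v_4|/N\bigr).
\]
A \emph{packet} in the frame $E$ is a function
\begin{equation}\label{packet}
  \Phi_E(v) = \varphi(z), \qquad z = (z_1,z_2,z_3,z_4) := \Bigl(\frac{N}{\Delta}(v_1-N),\ v_2,\ v_3,\ Nv_4\Bigr),
\end{equation}
where $\varphi$ is supported on $|z| \ll 1$ and its derivatives of order $j$ are $O_j(1)$. We call $\Phi$ \emph{admissible of type} $(N,\Delta)$ if $\Phi = \sum_{E\in\F}\Phi_E$ is a sum of packets over a family $\F$ of frames (repetitions are allowed) such that $\#\F \ll R$ and
\begin{equation}\label{sep}
  \#\{E\in\F : \R E_1 \in \mathcal{B}\} \ll (1+\rho N)^2 \quad \text{for each ball $\mathcal{B}$ of radius $\rho$ in $\mathbb{P}(V)$.}
\end{equation}
Until the end of Section 6, implied constants may depend on those in these definitions. In the application, $E_1$ gives the position of a piece of the boundary and $E_4$ gives its normal. Nothing is assumed on the distribution of the $E_4$.

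Let $\mathsf{e} = \left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $\mathsf{f} = \left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, $\mathsf{h} = \frac12\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Up to constant factors, these elements of the Lie algebra act on $\varphi$ by
\[
  z_4 + R^{-1}z_1z_4 - z_2z_3, \qquad R\,\partial_1\partial_4 - \partial_2\partial_3, \qquad 2 + R\,\partial_1 + \textstyle\sum_i z_i\partial_i,
\]
respectively. Therefore
\begin{equation}\label{stable}
  \text{if $\Phi$ is admissible, then so is $R^{-1}\omega(Z)\Phi$ for $Z \in \{\mathsf{e},\mathsf{f},\mathsf{h}\}$.}
\end{equation}

For $u\in\R$ and $v\in V$ we write
\[
  U := 1+|u|, \qquad U' := 1+\frac{|u|}{R}, \qquad \Xi_E(u,v) := 1+\frac{|v_2|+|v_3|}{U}+\frac{|u+v_1/N|+\Delta|v_4|/N}{U'}.
\]
Since $U' \ll U$, we have
\begin{equation}\label{Xi}
  \Xi_E(u,v) \gg 1+|v|_E/U.
\end{equation}

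\begin{lemma} For a packet $\Phi_E$ we have $\Phi_E^u(v) = R^{-1}e(Nv_4)I_E(u,v)$, where
\[
  \Bigl(\sum_i v_i\frac{\partial}{\partial v_i}\Bigr)^jI_E(u,v) \ll_{j,A} \frac{U^j}{UU'}\,\Xi_E(u,v)^{-A} \qquad (j \geq 0).
\]
\end{lemma}

\textbf{Proof.} The substitution \eqref{packet} gives the stated formula with
\[
  I_E(u,v) = \int_{\R^4}\varphi(z)\,e\Bigl(\frac{u}{R}z_1z_4+\frac{\Delta v_4}{N}z_1+\Bigl(u+\frac{v_1}{N}\Bigr)z_4-uz_2z_3-v_3z_2-v_2z_3\Bigr)dz.
\]
Consider $\iint\phi(z,z')e(\lambda zz'+pz+p'z')dz\,dz'$ for a Schwartz function $\phi$. If $|\lambda| \leq 1$, this is a Schwartz function of $(p,p')$, uniformly in $\lambda$. If $|\lambda|>1$, it equals $|\lambda|^{-1}e(-pp'/\lambda)\phi_{\lambda}(-p'/\lambda,-p/\lambda)$, where $\hat{\phi}_{\lambda}(\zeta,\zeta') = e(-\zeta\zeta'/\lambda)\hat{\phi}(\zeta,\zeta')$, and $\phi_{\lambda}$ is again uniformly Schwartz. Applying this to the pairs $(z_1,z_4)$ and $(z_2,z_3)$ proves the case $j=0$. Each application of the Euler operator produces integrals of the same kind, multiplied by $v_1/N$, $v_2$, $v_3$ or $\Delta v_4/N$. All of these factors are $O(U\Xi_E)$. \qed

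\section{Closed horocycles}

We decompose the orthogonal complement of the constants in $L^2(\Gamma\backslash G)$ as $\int^{\oplus}\pi\,d\pi$, where the $\pi$ are irreducible, cuspidal or Eisenstein, and have Hecke eigenvalues $\lambda_{\pi}(r) \ll r^{\theta+\eps}$. The Casimir operator $\Omega = \mathsf{h}^2-\mathsf{h}+\mathsf{e}\mathsf{f}$ acts on $\pi$ by $\nu^2-1/4$. As $\Gamma$ has no exceptional spectrum, either $\nu\in i\R$, or $\pi$ is a discrete series representation and $\nu \geq 1/2$. The set $|\nu| \leq Z$ has spectral measure $O(Z^2)$ for $Z \geq 1$. For a smooth vector $\phi\in\pi$ let $W_{\phi}(y) = \int_0^1\phi(n(x)a(y))e(-x)dx$. Then
\begin{equation}\label{kirillov}
  \int_0^1\phi(n(x)a(y))e(-rx)dx = \frac{\lambda_{\pi}(r)}{\sqrt{r}}W_{\phi}(ry), \qquad \int_0^{\infty}|W_{\phi}(y)|^2\frac{dy}{y} \ll (1+|\nu|)^{\eps}\|\phi\|^2.
\end{equation}
The second relation is the unitarity of the Kirillov model, combined with the lower bounds for $L(1,\mathrm{Ad}\,\pi)$ from \cite{HL} and for $\zeta(1+it)$. See \cite{BH1} for these facts.

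The next lemma uses the Casimir operator as a differential equation along the geodesic flow, as do Burger \cite{Bu} and Str\"ombergsson \cite{St}. For us it is essential that only one power of $R$ is lost.

\begin{lemma} Let $f\in C_c^{\infty}(\Gamma\backslash G)$ and $R \gg 1$. Suppose that $\|Z_1\cdots Z_jf\|_2 \leq R^jP$ for $0 \leq j \leq 3$ and all $Z_i\in\{\mathsf{e},\mathsf{f},\mathsf{h}\}$. Then for $0<y \leq 1/r$ we have
\[
  \int_0^1f(n(x)a(y))e(-rx)dx \ll (R/y)^{\eps}\,r^{\theta}y^{1/2}RP.
\]
\end{lemma}

\textbf{Proof.} We claim that for $\phi\in\pi$ and $y \leq 1$,
\begin{equation}\label{whit}
  W_{\phi}(y) \ll (1+|\nu|)^{\eps}\,y^{1/2}\log(2/y)\Bigl(\|\phi\|+\frac{\|\mathsf{h}\phi\|+\|\mathsf{f}\phi\|}{1+|\nu|}\Bigr).
\end{equation}
Put $k(t) = e^{-t/2}W_{\phi}(e^t)$. Since $\mathsf{h}$ acts on $W_{\phi}$ by $y\,d/dy$ and $\mathsf{e}$ by $2\pi iy$, we have
\[
  k''-\nu^2k = p, \qquad p(t) := -2\pi ie^{t/2}W_{\mathsf{f}\phi}(e^t).
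\]
By \eqref{kirillov} and Cauchy--Schwarz, $\|p\|_1 := \int_{-\infty}^1|p(t)|dt \ll (1+|\nu|)^{\eps}\|\mathsf{f}\phi\|$. Let $t \leq 0 \leq t_0 \leq 1$. If $\nu\in i\R$, variation of parameters gives
\[
  k(t) \ll |k(t_0)|+\frac{1+|t|}{1+|\nu|}\bigl(|k'(t_0)|+\|p\|_1\bigr).
\]
If $\nu \geq 1/2$, then $k_0(t) = -\frac{1}{2\nu}\int_{-\infty}^1e^{-\nu|t-t'|}p(t')dt'$ is a solution on $(-\infty,1]$ with $|k_0| \leq \|p\|_1/(2\nu)$. The difference $k-k_0$ is a multiple of $e^{\nu t}$, because $e^{t/2}k(t)$ is square integrable. Hence $|k(t)| \leq |k(t_0)|+\|p\|_1/\nu$. In both cases we average over $t_0$ and use \eqref{kirillov} to obtain \eqref{whit}.

Now expand $f$ spectrally. The constant function contributes nothing, and to each component $f_{\pi}$ we apply \eqref{kirillov} and \eqref{whit}. With $\varpi := 1+|\nu|^2/R^2$ we have
\[
  \int\frac{(1+|\nu|)^{\eps}}{\varpi^2}d\pi \ll R^{2+\eps}, \qquad \int\frac{(1+|\nu|)^{\eps-2}}{\varpi^2}d\pi \ll R^{\eps},
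\]
while $\int\varpi^2\|f_{\pi}\|^2d\pi \ll \|f\|_2^2+R^{-4}\|\Omega f\|_2^2 \ll P^2$. The corresponding integrals for $\mathsf{h}f$ and $\mathsf{f}f$ are $O(R^2P^2)$. The lemma follows by Cauchy--Schwarz. \qed

\section{Counting lattice points}

In this section $\F$ is a family of $O(T)$ frames satisfying \eqref{sep}. Recall that a lattice with successive minima $\lambda_i$ has $O(\prod_i(1+s/\lambda_i))$ points of norm at most $s$. For the major arcs we need to know
\[
  \mathcal{A}(s) := \#\{(E,\m)\in\F\times\Lambda : 0<|\m|_E \leq s\}.
\]

\begin{lemma} We have $\mathcal{A}(s) = 0$ unless $s \gg 1/N$, and
\[
  \mathcal{A}(s) \ll \#\F\,\bigl(sN+s^3T+s^4T\bigr)+s^2T^{1+\eps}(\#\F)^{3/4}.
\]
\end{lemma}

\textbf{Proof.} Let $\lambda_1 \leq \ldots \leq \lambda_4$ be the minima of $\Lambda$ with respect to $|\cdot|_E$, attained at independent vectors $\m^{(i)}$. The coordinates of $\m^{(1)}\wedge\dots\wedge\m^{(k)}$ are $O(\lambda_1\cdots\lambda_kN^{\min(k,2)})$. This vector is integral and non-zero, so $\lambda_1\cdots\lambda_k \gg N^{-\min(k,2)}$. The first assertion follows, and $E$ contributes
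\[
  \ll \max_{1 \leq k \leq 4}\frac{s^k}{\lambda_1\cdots\lambda_k} \ll sN+\frac{s^2}{\lambda_1\lambda_2}+s^3T+s^4T.
\]
To sum the second term we may assume that $N$ is large. Let $1 \leq K \leq (\#\F)^{1/4} \ll N^{1/2}$, and suppose $\lambda_1\lambda_2 \leq K/T$. Then $\w := \m^{(1)}\wedge\m^{(2)}$ has length $h \ll K$, and it differs from a multiple of $E_1\wedge E_4$ by $O(K/N)$. Hence the plane of $\w$ makes an angle $O(K/(Nh))$ with $\R E_1+\R E_4$, on which $q = v_1v_4$. So it contains exactly two isotropic lines, and one of them is within $O(K/(Nh))$ of $\R E_1$. By \eqref{sep}, a given $\w$ arises from $O((K/h)^2)$ frames. The Pl\"ucker relation and the divisor bound show that there are $O(h^{4+\eps})$ possible $\w$ of length at most $h$. Thus $\lambda_1\lambda_2 \leq K/T$ holds for $O(K^{4+\eps})$ frames. Summing over dyadic $K$, and treating the remaining frames trivially, we get $\sum_E(\lambda_1\lambda_2)^{-1} \ll T^{1+\eps}(\#\F)^{3/4}$. \qed\\

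For the minor arcs, let $\mathcal{C}(s)$ be the number of $(E,E',\m,\m')\in\F^2\times\Lambda^2$ such that
\begin{equation}\label{coll}
  |\m|_E \leq s, \qquad |\m'|_{E'} \leq s, \qquad q(\m) = q(\m'), \qquad |m_4-m_4'| \leq s/N.
\end{equation}
Here and below, $m_i$ denotes the (real) coordinates of $\m$ in the frame $E$, and $m_i'$ those of $\m'$ in $E'$. A single pair of frames can contribute as much as $T$ to $\mathcal{C}(1)$, and a bound of size $T^3$ would only lead to the exponent $3/2$.

\begin{lemma} For all $s>0$ we have
\[
  \mathcal{C}(s) \ll T^{\eps}(1+s)^8\bigl(T^2+sT^{5/2}+s^2T^{8/3}\bigr).
\]
\end{lemma}

\textbf{Proof.} \emph{Step 1: the solutions with $|m_4| \leq s$.} There are $O(T(1+sN)(1+s)^3)$ choices for $(E,\m)$. When these and $E'$ are fixed, any two choices of $\m'$ differ by an element of $2s\mathcal{D}_{E'}$, where
\[
  \mathcal{D}_{E'} := \{|v_1'| \leq N,\ |v_2'| \leq 1,\ |v_3'| \leq 1,\ |v_4'| \leq 1/N\}.
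\]
So there are $O((1+s)^4\#(\mathcal{D}_{E'}\cap\Lambda))$ of them. A non-zero $\mathbf{n}\in\mathcal{D}_{E'}\cap\Lambda$ satisfies $|\mathbf{n}| \ll N$ and $|q(\mathbf{n})| \leq 2$, and it has distance $O(1)$ from $\R E_1'$. By \eqref{sep}, a given $\mathbf{n}$ occurs for $O(T/|\mathbf{n}|^2)$ frames. There are $O(h^{2+\eps})$ integral matrices with $|\mathbf{n}| \leq h$ and $|q(\mathbf{n})| \leq 2$. Hence $\sum_{E'}\#(\mathcal{D}_{E'}\cap\Lambda) \ll T^{1+\eps}$, and the contribution of this case is acceptable.

\emph{Step 2: a self-dual box.} It remains to treat $sM/2<|m_4| \leq sM$ for a fixed power of two $M$ with $2 \leq M \leq 2N$. The form $Q(v,v') := q(v)-q(v')$ on $V\oplus V$ can be written as
\[
  Q = v_1'(v_4-v_4')+v_4(v_1-v_1')-v_2v_3+v_2'v_3'.
\]
Thus \eqref{coll} implies $|m_4(m_1-m_1')| \leq 3s^2$, whence $|m_1-m_1'| \leq 6s/M$. Let $\|\cdot\|_{\ast}$ be the Euclidean norm in the coordinates
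\begin{equation}\label{coord}
  \frac{v_1'}{N}, \quad N(v_4-v_4'), \quad \frac{v_4}{M}, \quad M(v_1-v_1'), \quad v_2, \quad -v_3, \quad v_2', \quad v_3'.
\end{equation}
Then $\|(\m,\m')\|_{\ast} \ll s$. In these coordinates $Q$ is the standard sum of four hyperbolic planes, so $\|\cdot\|_{\ast}$ is a majorant of $Q$. In particular $\Lambda^2$ has covolume $1$, and the bilinear form attached to $Q$ is bounded by the product of the norms.

Let $\lambda_1 \leq \ldots \leq \lambda_8$ be the minima of $\Lambda^2$ for $\|\cdot\|_{\ast}$, and put
\[
  J = J(E,E') := \prod_{\lambda_i<1}\lambda_i^{-1}.
\]
As $\lambda_1 \gg 1/N$, the pair $(E,E')$ contributes
\[
  \ll \prod_{i=1}^8(1+s/\lambda_i) \ll (1+s)^8(1+sN+s^2J).
\]
So it suffices to prove
\begin{equation}\label{sumJ}
  \sum_{E,E'}J(E,E') \ll T^{8/3+\eps}.
\end{equation}

\emph{Step 3: a rational Lagrangian.} We claim that there is a rational totally isotropic subspace $\mathcal{L}\subset V\oplus V$ of dimension $4$ such that $\mathcal{L}\cap\Lambda^2$ has $\|\cdot\|_{\ast}$-covolume $O(1/J)$. The bilinear form is integral on $\Lambda^2$. Hence the lattice vectors of norm less than $1$ span a totally isotropic space $W$, and $W\cap\Lambda^2$ has covolume at most $1/J$.

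If $\dim W = k<4$, the image of $W^{\perp}\cap\Lambda^2$ in $W^{\perp}/W$ is an even unimodular lattice of signature $(4-k,4-k)$, hence a sum of hyperbolic planes, and the quotient norm is again a majorant. This lattice has a non-zero isotropic vector of norm $O(1)$. Indeed, a vector of norm less than $1$ is isotropic. If there is no such vector apart from $0$, then by Minkowski's theorem the lattice has a bounded basis. Its Gram matrix then belongs to a fixed finite set of isotropic integral forms, and we take a zero of that form. Adjoining this vector to $W$ multiplies the covolume by $O(1)$, and repeating the step proves the claim.

Let $\w\in\bigwedge^4\Lambda^2$ be the primitive Pl\"ucker vector of $\mathcal{L}$, and let $h = |\w| \geq 1$ be its height in the standard Euclidean norm. We have $\|\w\|_{\ast} \ll 1/J$. Remove the factors $N^{\pm1}$, $M^{\pm1}$ from \eqref{coord}. The basis dual to the resulting coordinates is bounded and has determinant $\pm1$. Its vectors corresponding to $v_1'$ and $v_4$ are
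\[
  \mathbf{e}_1 := (E_1,E_1'), \qquad \mathbf{e}_4 := (E_4,E_4').
\]
In this basis all coordinates of $\w$ are $O(NM/J)$. Those which do not involve both $\mathbf{e}_1$ and $\mathbf{e}_4$ are $O(N/J)$. Since the distance of a vector $\mathbf{e}$ from $\mathcal{L}$ is $|\mathbf{e}\wedge\w|/h$, we conclude that
\begin{equation}\label{near}
  h \ll \frac{T}{J}, \qquad \operatorname{dist}(\mathbf{e}_1,\mathcal{L})+\operatorname{dist}(\mathbf{e}_4,\mathcal{L}) \ll \frac{N}{Jh}.
\end{equation}
In particular $J \ll T$, and we may assume that $N$ is large.

\emph{Step 4: counting pairs of frames.} Let $1 \leq K \leq T^{1/3}$. Fix $\mathcal{L}$ of height $h \ll K$, and consider the pairs $(E,E')$ with $J \geq T/K$ that lead to $\mathcal{L}$. We suppose that there is at least one. Put $\rho := K/(Nh)$, so that $1/N \ll \rho \leq N^{-1/3}$, and let $q_1(v,v') := q(v)$. We have $q_1(\mathbf{e}_1\pm\mathbf{e}_4) = \pm1$. By \eqref{near}, the restriction of $q_1$ to $\mathcal{L}$ therefore has a positive and a negative eigenvalue of absolute value $\asymp 1$. In a bounded region of the plane, the set $|\alpha x^2-\beta y^2-t| \ll \rho$ has area $O(\rho\log(1/\rho))$, uniformly in $t$ and $\alpha,\beta \asymp 1$. Hence the part of the unit sphere of $\mathcal{L}$ on which $q_1 \ll \rho$ has measure $O(\rho\log N)$. The same holds for its $\rho$-neighbourhood, so it can be covered by $O(\rho^{-2}\log N)$ balls of radius $\rho$.

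Now $q_1(\mathbf{e}_1) = 0$, so by \eqref{near} the vector $\mathbf{e}_1/|\mathbf{e}_1|$ lies within $O(\rho)$ of one of these balls. The ball determines both $\R E_1$ and $\R E_1'$ up to $O(\rho)$. By \eqref{sep}, the number of pairs belonging to $\mathcal{L}$ is
\[
  \ll \rho^{-2}(\rho N)^4\log N = T(K/h)^2\log N.
\]
The Lagrangians of $Q$ form two flag varieties of the split group $SO_8$. The tangent space at $\mathcal{L}$ is $\bigwedge^2\mathcal{L}^{\ast}$, so the anticanonical height is $\asymp h^3$, and the Picard rank is $1$. By the theorem of Franke, Manin and Tschinkel \cite{FMT}, such a flag variety has $O(Z)$ rational points of anticanonical height at most $Z$. So there are $O(h^3)$ rational Lagrangians of height at most $h$. Summing over dyadic $h \ll K$ gives
\[
  \#\{(E,E') : J \geq T/K\} \ll TK^3\log N.
\]
We multiply by $T/K$ and sum over dyadic $K \leq T^{1/3}$. The remaining pairs have $J \ll T^{2/3}$ and contribute $O(T^{8/3})$. This proves \eqref{sumJ} and the lemma. \qed

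\section{The major arcs}

Let $\mu_r$ be the measure $dv/dq$ on the quadric $q = r$. For a function $f$ on $V$ we define the remainder
\[
  D(f) := \sum_{\m\in\Lambda,\ q(\m) = r}f(\m)-\mathfrak{S}_r\int f\,d\mu_r.
\]
Let $\Phi$ be admissible of type $(N,\Delta)$, let $H \geq r$, and write $\Phi_H(v) := \Phi(v/\sqrt{H})$ and $X := HT$. Our aim in this section and the next is to bound $D(\Phi_H)$.

Fix a smooth function $\chi$ with values in $[0,1]$ that vanishes on $(0,1]$ and equals $1$ on $[2,\infty)$. For a parameter $X^{-1} \leq \sigma \leq 1$ put
\[
  \psi(g) := \sum_{\gamma\in\Gamma_{\infty}\backslash\Gamma}\chi(\sigma^2y(\gamma g)), \qquad \Gamma_{\infty} = \{\pm n(k) : k\in\Z\}.
\]
At most one term is non-zero. All Lie derivatives of $\psi$ are bounded uniformly in $\sigma$, and $1-\psi$ has compact support in $\Gamma\backslash G$. We split \eqref{horo} as $S^{\sharp}+S^{\flat}$ according to $\Theta_{\Phi} = \psi\Theta_{\Phi}+(1-\psi)\Theta_{\Phi}$.

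\begin{lemma} We have
\[
  S^{\sharp}-\mathfrak{S}_r\int\Phi_H\,d\mu_r \ll X^{\eps}\Bigl(\frac{H^{1/2}}{\sigma}+H^{3/4}\bigl(\sigma^{1/2}T^{1/2}+\sigma^{3/2}T^{7/8}+\sigma^{5/2}T\bigr)\min(1,\sigma N)^A\Bigr).
\]
\end{lemma}

\textbf{Proof.} The identity coset does not contribute, because $\sigma^2/H \leq 1$. For $\gamma = \left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $c \geq 1$ and $x = -d/c+u/H$ we have $\gamma n(x)a(1/H) = -n(a/c)\,a(H/c^2)\,w\,n(u)$. Unfolding and \eqref{bruhat} give
\begin{equation}\label{unfold}
  S^{\sharp} = \sum_{c \geq 1}\frac{H}{c^2}\sum_{\m\in\Lambda}S(q(\m),r;c)\int_{\R}\chi\Bigl(\frac{\sigma^2H}{c^2(1+u^2)}\Bigr)\Phi^u\Bigl(\frac{\sqrt{H}\,\m}{c}\Bigr)e\Bigl(-\frac{ru}{H}\Bigr)du,
\end{equation}
where $S(\cdot,\cdot\,;c)$ is the Kloosterman sum.

We begin with $\m = 0$. If $\chi$ is replaced by $1$, this term equals $\mathfrak{S}_r\int\Phi_H\,d\mu_r$, by Fourier inversion and the identity $\sum_cS(0,r;c)c^{-2} = \mathfrak{S}_r$. Lemma 1 and $\#\F \ll R$ give $\Phi^u(0) \ll U^{-2}$. So the replacement costs
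\[
  \ll H\int_{\R}\frac{1}{U^2}\sum_{c \gg \sigma\sqrt{H}/U}\frac{(r,c)}{c^2}du \ll X^{\eps}H\int_{\R}\min\Bigl(1,\frac{U}{\sigma\sqrt{H}}\Bigr)\frac{du}{U^2} \ll X^{\eps}\frac{H^{1/2}}{\sigma}.
\]

Now fix $\m \neq 0$ and $E\in\F$, and put $v = \sqrt{H}\m/c$. On the support of $\chi$ we have $cU \ll \sigma\sqrt{H}$, so $|v|_E/U \gg |\m|_E/\sigma$. Also $U(1+|v|_E/U) \geq 1+|v|_E$. Hence Lemma 1 and \eqref{Xi} yield
\[
  \Phi_E^u(v) \ll \frac{1}{R}\cdot\frac{1}{1+|v|_E}\Bigl(1+\frac{|\m|_E}{\sigma}\Bigr)^{-A}\cdot\frac{1}{U'}\Bigl(1+\frac{|u+v_1/N|}{U'}\Bigr)^{-2}.
\]
We integrate the last factor over $|u| \ll \sqrt{H}$. Put $u_0 = -v_1/N$. If $|u-u_0| \leq (1+|u_0|)/2$, then $U'$ is comparable to its value at $u_0$, and this range gives $O(1)$. Otherwise $|u-u_0| \gg U$, the factor is $O(1/U)$, and we get $O(X^{\eps})$. Next, Weil's bound gives
\[
  \sum_{c \leq \sqrt{H}}\frac{|S(q(\m),r;c)|}{c^2(1+Z/c)} \ll X^{\eps}\sum_{c \geq 1}\frac{(r,c)^{1/2}}{c^{3/2}}\min\Bigl(1,\frac{c}{Z}\Bigr) \ll X^{\eps}Z^{-1/2},
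\]
which we use with $Z = \sqrt{H}\,|\m|_E$. The terms $\m \neq 0$ in \eqref{unfold} therefore contribute
\[
  \ll X^{\eps}\frac{H^{3/4}}{R}\sum_{s \text{ dyadic}}\frac{\mathcal{A}(s)}{s^{1/2}}\Bigl(1+\frac{s}{\sigma}\Bigr)^{-A}.
\]
We insert Lemma 3 and note that $\#\F \ll R$ and $TR^{-1/4} \ll T^{7/8}$ by \eqref{param}. The factor $\min(1,\sigma N)^A$ arises because only $s \gg 1/N$ occur. \qed

\section{The minor arcs}

For $0<s \leq 1$ let $\mathcal{G}_s$ be the set of $g = n(x)a(\eta)wn(u)$ with $0 \leq x \leq 1$ and $1/2 \leq s^2y(g) \leq 2$.

\begin{lemma} If $\Phi$ is admissible of type $(N,\Delta)$, then
\[
  \int_{\mathcal{G}_s}|\Theta_{\Phi}(g)|^2dg \ll \frac{T^{\eps}}{R^2}\Bigl(T^{8/3}+\frac{T^{5/2}}{s}+\frac{T^2}{s^2}\Bigr).
\]
\end{lemma}

\textbf{Proof.} Substitute $\sqrt{\eta} = t\sqrt{1+u^2}/s$, and majorize the range of $t$ by a fixed non-negative function $\beta\in C_c^{\infty}((0,\infty))$. We open the square using \eqref{bruhat} and integrate over $x$. By Lemma 1, the integral is bounded by the sum over all $(E,E',\m,\m')$ with $q(\m) = q(\m')$ of
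\begin{equation}\label{pair}
  \frac{2}{R^2s^2}\int_{\R}(1+u^2)\int_0^{\infty}t\beta(t)\,e\bigl(N(m_4-m_4')\sqrt{\eta}\bigr)I_E(u,\sqrt{\eta}\,\m)\overline{I_{E'}(u,\sqrt{\eta}\,\m')}\,dt\,du.
\end{equation}
The phase is linear in $t$, with frequency $\asymp UN|m_4-m_4'|/s$. By Lemma 1, each derivative of the amplitude costs a factor $U$. We integrate by parts repeatedly and use \eqref{Xi}, where $|\sqrt{\eta}\,\m|_E/U \asymp |\m|_E/s$. The inner integral is then
\[
  \ll \frac{L^{-A}}{(UU')^2}\int_{t \asymp 1}\Bigl(1+\frac{|u+tb|}{U'}\Bigr)^{-2}dt, \qquad L := 1+\frac{|\m|_E+|\m'|_{E'}+N|m_4-m_4'|}{s},
\]
where the real number $b = m_1\sqrt{1+u^2}/(sN)$ does not depend on $t$.

The last integral is $O(U'/U)$. This is trivial for $|u| \leq 1$. For $|u|>1$ it follows by substitution if $|b| \gg |u|$, and otherwise the integrand is $O((U'/U)^2)$. Hence \eqref{pair} is
\[
  \ll \frac{L^{-A}}{R^2s^2}\int_{\R}\frac{du}{UU'} \ll \frac{T^{\eps}L^{-A}}{R^2s^2}.
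\]
The sum of $L^{-A}$ over all quadruples is $O(\sum_{j \geq 0}2^{-jA}\mathcal{C}(2^js))$, and Lemma 4 finishes the proof. \qed\\

The sets $\mathcal{G}_s$ with $s$ a power of two and $\sigma/2 \leq s \leq 1$ cover the support of $1-\psi$ modulo $\Gamma$, up to a null set. By \eqref{stable}, Leibniz' rule and Lemma 6, the function $f = (1-\psi)\Theta_{\Phi}$ satisfies the hypothesis of Lemma 2 with
\[
  RP \ll X^{\eps}\bigl(T^{4/3}+T^{5/4}\sigma^{-1/2}+T\sigma^{-1}\bigr).
\]
Taking $y = 1/H$ and recalling $H = X/T$, we obtain
\begin{equation}\label{minor}
  S^{\flat} \ll r^{\theta}X^{1/2+\eps}\bigl(T^{5/6}+T^{3/4}\sigma^{-1/2}+T^{1/2}\sigma^{-1}\bigr).
\end{equation}

\begin{prop} Let $\Phi$ be admissible of type $(N,\Delta)$, let $H \geq r$ and $X = HT$. If $T \leq X^{3/11}$, then
\[
  D(\Phi_H) \ll r^{\theta}X^{8/11+\eps}.
\]
\end{prop}

\textbf{Proof.} We add \eqref{minor} and the bound of Lemma 5, whose first term is absorbed by \eqref{minor}. If $T \leq X^{5/22}$, take $\sigma = X^{-\eps}/N$. Then the second term in Lemma 5 is negligible, and \eqref{minor} is $O(r^{\theta}X^{1/2+\eps}T)$, which suffices.

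If $X^{5/22}<T \leq X^{3/11}$, take $\sigma = T^{3/2}X^{-5/11}$, so that $T^{-1/2} \leq \sigma \leq T^{-1/6}$. Each of the three terms in the parenthesis in \eqref{minor} is at most $X^{5/22}$. The second term in Lemma 5 is at most
\[
  X^{3/4+\eps}\bigl(T^{1/2}X^{-5/22}+T^{19/8}X^{-15/22}+T^4X^{-25/22}\bigr) \ll X^{63/88+\eps},
\]
and $63/88<8/11$. \qed

\section{Proof of Theorem 1}

From now on, implied constants depend only on $\kappa$ and $\eps$. Let $C_0$ be a large constant. By the divisor bound, the ball $\|g\| \leq C_0\sqrt{r}$ contains $O(r^{1+\eps})$ integral matrices of determinant $r$, and its $\mu_r$-measure is $O(r)$. We decompose the rest into shells
\[
  \mathcal{S} = \{g : Y/2<\|g\| \leq Y\}, \qquad Y \geq C_0\sqrt{r}.
\]
The maps $g\mapsto\pm w^igw^j$ preserve $\Lambda$, $q$ and $|\cdot|$, and they permute the entries of $g$ and their negatives transitively. By a partition of unity we may therefore insert a fixed weight $W \geq 0$ that is smooth on $V\setminus\{0\}$, homogeneous of degree $0$, and supported on $g_{11} \geq \frac12\max|g_{ij}|$. On this set we use the coordinates
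\begin{equation}\label{chart}
  g = t\begin{pmatrix}1&x_2\\x_1&x_1x_2\end{pmatrix}+\begin{pmatrix}0&0\\0&q(g)/t\end{pmatrix}, \qquad x\in[-2,2]^2, \qquad \tau := Y/t.
\end{equation}
On the quadric $q = r$ we have $d\mu_r = t\,dt\,dx$ and $\|g\| = tF(x)+O(r/t) \asymp t$. Moreover, $W(g)$ differs by $O(r/t^2)$ from its value at the first matrix in \eqref{chart}. Comparing with the cone $q = 0$, and adding up the pieces of the partition, we find
\[
  \mu_r(\mathcal{S}) = \mu_0(\mathcal{S})+O(r) = \tfrac34Y^2\int_{\R^2}F(x)^{-2}dx+O(r).
\]
Theorem 1 thus follows by summation over the shells, once we have shown that
\begin{equation}\label{goal}
  D(W\mathbf{1}_{\mathcal{S}}) \ll Y^{\eps}\bigl(r^{\theta}Y^{16/11}+r\bigr).
\end{equation}
The convexity of the norm enters through the following lemma.

\begin{lemma} Let $N$ be a power of two and $T = N^2$. For each $\xi\in N^{-1}\Z^2\cap[-3,3]^2$ there are an affine function $\ell_{\xi}$ with bounded coefficients and a power of two $1 \leq \Delta_{\xi} \ll N$ such that
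\[
  |F-\ell_{\xi}| \leq \Delta_{\xi}/T \ \text{ on } \ \xi+[-1/N,1/N]^2, \qquad \sum_{\xi}\Delta_{\xi} \ll T.
\]
\end{lemma}

\textbf{Proof.} By \eqref{defF}, $F$ is a supremum of linear combinations of $1$, $x_1$, $x_2$, $x_1x_2$ with bounded coefficients. Hence $F_1 = F+C|x|^2$ is convex for some $C \ll 1$, and it has a bounded Lipschitz constant on $[-4,4]^2$. On each square $C|x|^2$ is within $O(1/T)$ of an affine function, so it is enough to treat $F_1$.

Subtract from $F_1$ a supporting affine function at $\xi$. The result is convex and non-negative, so its maximum on the square is attained at a vertex. It is at most
\[
  \sum_{\delta = (1,\pm1)/N}\bigl(F_1(\xi+\delta)+F_1(\xi-\delta)-2F_1(\xi)\bigr) \ll 1/N.
\]
These second differences telescope along each of the $O(N)$ diagonals of the grid, where they add up to $O(1/N)$. So their total is $O(1)$. \qed\\

Fix a smooth $\phi \geq 0$ supported on $[-1,1]^2$ with $\sum_{k\in\Z^2}\phi(x-k) = 1$. Fix also a smooth non-decreasing $\Psi$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. Define
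\[
  f_N^{\pm} := \sum_{\xi}\phi(N(x-\xi))\,\Psi\Bigl(\frac{T(\tau-\ell_{\xi}(x))}{\Delta_{\xi}}\pm3\Bigr).
\]
Let $N_0$ be a sufficiently large power of two and $c_0$ a sufficiently small constant. Let $N_1$ be the largest power of two with
\[
  N_1^2 \leq \min\bigl(Y^{6/11},\ c_0Y^2/r\bigr).
\]
Then $N_1 \geq N_0$ if $C_0$ is large enough. For $q(g) = r$, the condition $\|g\| \leq Y$ reads $\tau \geq F(x)+O(r\tau^2/Y^2)$. If $\tau$ exceeds a large constant, it is satisfied and $f_{N_1}^{\pm} = 1$. Otherwise the error term is at most $N_1^{-2}$. It follows that $f_{N_1}^- \leq \mathbf{1}_{\|g\| \leq Y} \leq f_{N_1}^+$ on the part of the quadric in the support of $W$.

Let $\tilde{f}_N^{\pm}$ be the corresponding functions for the norm $2\|\cdot\|$. Then $W\mathbf{1}_{\mathcal{S}}$ lies between the two functions $W\cdot(f_{N_1}^{\pm}-\tilde{f}_{N_1}^{\mp})$. By Lemma 7 their $\mu_r$-integrals differ by
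\[
  \ll Y^2/N_1^2 \ll Y^{16/11}+r.
\]
So it suffices to bound $D$ on these two functions. We write
\[
  f_{N_1}^{\pm} = f_{N_0}^{\pm}+\sum_{N_0<N \leq N_1}(f_N^{\pm}-f_{N/2}^{\pm}),
\]
where $N$ runs over powers of two, and likewise for $\tilde{f}_{N_1}^{\pm}$. The initial term $W\cdot(f_{N_0}^{\pm}-\tilde{f}_{N_0}^{\mp})$ is a function of $g/Y$ with bounded support and bounded derivatives. It is therefore a single packet with $N = \Delta = 1$ and $H = Y^2$. The other terms are described by our last lemma.

\begin{lemma} Let $N_0<N \leq N_1$ and $H = Y^2/T$. On the quadric $q = r$, the function $W\cdot(f_N^{\pm}-f_{N/2}^{\pm})$ is a sum of $O(\log N)$ functions $\Phi_H$, where each $\Phi$ is admissible of some type $(N,\Delta)$.
\end{lemma}

\textbf{Proof.} Let $\xi'$, $\ell'$, $\Delta'$ denote the data of Lemma 7 at the scale $N/2$. Then $f_N^{\pm}-f_{N/2}^{\pm}$ equals
\[
  \sum_{\xi,\xi'}\phi(N(x-\xi))\phi\Bigl(\frac{N}{2}(x-\xi')\Bigr)\Bigl[\Psi\Bigl(\frac{T(\tau-\ell_{\xi}(x))}{\Delta_{\xi}}\pm3\Bigr)-\Psi\Bigl(\frac{T(\tau-\ell'(x))}{4\Delta'}\pm3\Bigr)\Bigr].
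\]
Each $\xi$ and each $\xi'$ occurs in $O(1)$ non-zero terms. For such a term put $\Delta^{\ast} = \max(\Delta_{\xi},4\Delta')$, so that $\sum\Delta^{\ast} \ll T$. The two squares have a square of side $1/N$ in common, and on it $|\ell_{\xi}-\ell'| \leq 2\Delta^{\ast}/T$. Hence $T(\ell_{\xi}-\ell')/\Delta^{\ast}$ is an affine function of $N(x-\xi)$ with bounded coefficients.

In the square bracket we double the smaller of the two denominators repeatedly, until both equal $\Delta^{\ast}$. By telescoping, the term becomes a sum of functions
\begin{equation}\label{piece}
  \phi_1\Bigl(N(x-\xi),\ \frac{T(\tau-\ell(x))}{\Delta}\Bigr),
\end{equation}
with $O(1)$ summands for each power of two $\Delta \leq \Delta^{\ast}$. Here $\ell\in\{\ell_{\xi},\ell'\}$, and $\phi_1$ has bounded support and bounded derivatives. A given $\Delta$ occurs $O(T/\Delta)$ times in all. On the support of \eqref{piece} we have $\tau = F(\xi)+O(1/N) \asymp 1$. Similarly $\ell(x) = \ell_0+\ell_1(x_1-\xi_1)+\ell_2(x_2-\xi_2)$ with $\ell_0 \asymp 1$ and $\ell_1,\ell_2 \ll 1$.

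Put $v = g/\sqrt{H}$, and multiply \eqref{piece} by $W(v)\phi_0(q(v))$, where $\phi_0\in C_c^{\infty}(\R)$ is fixed and equals $1$ on $[0,1]$. Since $H \geq r$, the last factor is $1$ when $q(g) = r$. We show that the product is a packet. Write
\[
  v = \begin{pmatrix}1&0\\\xi_1&1\end{pmatrix}\begin{pmatrix}a&b\\c&d\end{pmatrix}\begin{pmatrix}1&\xi_2\\0&1\end{pmatrix},
\]
so that $\tau = N/a$ and $x-\xi = (c/a,b/a)$. Define
\[
  v_4 = d/\ell_0, \qquad v_2 = b+\ell_1v_4, \qquad v_3 = c+\ell_2v_4, \qquad v_1 = \ell_0a+\ell_2b+\ell_1c+\ell_1\ell_2v_4.
\]
Then $v_1v_4-v_2v_3 = ad-bc = q(v)$, so these are the coordinates of a frame. With $z$ as in \eqref{packet} we have
\[
  N(x-\xi) = \frac{N}{a}(c,b), \qquad q(v) = \frac{a}{N}\,\ell_0z_4-bc, \qquad \frac{T(\tau-\ell(x))}{\Delta} = \frac{N}{a}\Bigl(\frac{\ell_1\ell_2}{\Delta}z_4-z_1\Bigr).
\]
On the support of the product we have $a/N \asymp 1$. The three formulae then show in turn that $b,c \ll 1$, that $z_4 \ll 1$, and that $z_1 \ll 1$. Hence $z \ll 1$. Moreover $a/N$, $b$, $c$ and $d$ are affine functions of $z$ with bounded coefficients, and $W(v) = W(v/N)$. So all derivatives with respect to $z$ are bounded, and the product is a packet.

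Finally, $E_1 = \ell_0^{-1}\left(\begin{smallmatrix}1&\xi_2\\\xi_1&\xi_1\xi_2\end{smallmatrix}\right)$. For fixed $\Delta$, each point $\xi$ of the grid occurs $O(1)$ times, and \eqref{sep} follows. \qed\\

All functions $\Phi_H$ that have arisen satisfy $X = HT = Y^2$, $H \geq r$ and $T \leq X^{3/11}$, and there are $O(\log^2Y)$ of them. By Proposition 1, each has $D(\Phi_H) \ll r^{\theta}Y^{16/11+\eps}$. This establishes \eqref{goal}, and with it Theorem 1. Corollary 1 is the case $r = 1$, $F(x) = (1+|x_1|^p)^{1/p}(1+|x_2|^p)^{1/p}$.

\end{document}
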